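\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[A Direct Proof of $C^{2,\alpha}$-Regularity]{A Direct Proof of $C^{2,\alpha}$-Regularity for the Complex Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu Wang's interior estimate for solutions of $\det(u_{\bar k j})=f$ with $0<f\in C^\alpha$ and $\Delta u$ bounded. It uses no nonlinear regularity theory. The only estimates quoted are Moser's weak Harnack inequality and the linear Schauder estimate.
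\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following theorem, proved by Yu Wang \cite{W} for $\beta<\alpha$.

\begin{thm}\label{CMA}
Let $0<\alpha<1$, and let $u\in C^2(B_1)$ be plurisubharmonic in the unit ball of $\C^n$, with
\begin{equation}\label{hyp}
\det(u_{\bar k j})=f,\qquad f^{1/n}\in C^\alpha(\overline{B_1}),\qquad f^{1/n}\ge\lambda>0,\qquad \Delta u\le\Lambda .
\end{equation}
Then for every $0<\beta\le\alpha$ we have $u\in C^{2,\beta}(\overline{B_{1/2}})$ and
\[
\norm{u}_{C^{2,\beta}(\overline{B_{1/2}})}\le C\big(\beta,n,\lambda,\Lambda,\norm{f^{1/n}}_{C^\alpha(\overline{B_1})},\norm{u}_{L^\infty(B_1)}\big).
\]
\end{thm}

Linear Schauder theory reduces this, in Section 3, to an estimate with some small exponent.

\begin{thm}\label{main}
Under the hypotheses of Thm.~\ref{CMA}, the complex Hessian $H=(u_{\bar k j})$ satisfies
\[
\norm{H}_{C^\gamma(\overline{B_{3/4}})}\le C,
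\]
where $\gamma\in(0,\alpha)$ and $C$ depend only on $n,\alpha,\lambda,\Lambda$ and $\norm{f^{1/n}}_{C^\alpha(\overline{B_1})}$.
\end{thm}

Dinew, Zhang and Zhang \cite{DZZ} obtained $C^{2,\alpha}$-regularity when the real Hessian is bounded. Wang, following a suggestion of Savin, removed that assumption by extending $\det^{1/n}$ to a concave uniformly elliptic operator; see also \cite{TWWY}, and \cite{Chu} for $\beta=\alpha$. His reduction is brief, but it leaves the estimate itself to the Evans--Krylov theorem for viscosity solutions and to Caffarelli's perturbation theorem, which both rest on the Krylov--Safonov theory \cite{Caf,CC}. Chen and Wang \cite{CW} proved the estimate for solutions already known to be in $C^{2,\alpha}$. They combine a blow-up argument, a small-oscillation estimate and the Liouville theorem of Riebesehl and Schulz (for which see also \cite{LLZ}).

Our proof uses none of these results, and it needs no compactness argument or auxiliary Dirichlet problem. Write $A[\xi]=\xi^*A\xi$ for $\xi$ in the unit sphere $S\subset\C^n$, and let $\fint$ denote an average. The starting point is that the equation can be written as
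\begin{equation}\label{sphere}
\fint_S H(x)[\xi]^{-n}\,d\xi=\frac1{f(x)} .
\end{equation}
In this form the directions $\xi$ are decoupled. We apply the weak Harnack inequality to a finite-difference version of each $H[\xi]$, and average over $\xi$. This gives geometric decay of a single scalar quantity. The variation of $f$ is negligible over enough scales for that decay to yield Thm.~\ref{main} directly.

Several ingredients are borrowed. Applying the weak Harnack inequality to pure second derivatives is the idea of Evans and Krylov \cite{E,K}. B{\l}ocki \cite{B} used the divergence form of the linearized operator to treat Lipschitz $f$. Replacing second derivatives by averages goes back to Bedford and Taylor \cite{BT}; see also \cite{BD}. Closest in technique is the recent paper \cite{D+}. It applies Moser's inequality to averages over balls to get a $C^{1,1}$ bound when $\Delta f^{1/n}$ is bounded below. For H\"older $f$ it compares two scales related by a power, and then quotes an existing $C^{2,\alpha}$ estimate. The identity behind \eqref{sphere} is classical, but I do not know of an earlier use of it for this estimate.

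\section{The Proof of Thm.~\ref{main}}

In this section $c$ and $C$ are positive constants depending only on the data in Thm.~\ref{main}. The eigenvalues of $H$ lie between $\lambda^n\Lambda^{1-n}$ and $\Lambda$, so
\[
\theta I\le H\le\theta^{-1}I,\qquad \theta=\theta(n,\lambda,\Lambda)\in(0,1).
\]
The $C^\alpha$ norms of $\log f$ and $1/f$ are at most $C$.

To verify \eqref{sphere}, let $A>0$ be Hermitian and use polar coordinates:
\[
\frac{\pi^n}{\det A}=\int_{\C^n}e^{-z^*Az}\,dz=c_n\fint_S A[\xi]^{-n}\,d\xi .
\]
The choice $A=I$ shows that $c_n=\pi^n$.

Consider the linearized operator
\[
L\varphi=\sum a^{j\bar k}\varphi_{\bar k j},\qquad (a^{j\bar k})=(\det H)\,H^{-1}.
\]
The cofactor identity $\sum_j\partial_ja^{j\bar k}=0$ holds for smooth potentials, and by mollification it holds weakly for $u$. Hence, for real $\varphi\in C^2$ and $\eta\in C_c^2$,
\begin{equation}\label{parts}
\int\eta\,L\varphi=-\int\operatorname{Re}\sum a^{j\bar k}\eta_j\varphi_{\bar k}=\int\varphi\,L\eta .
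\end{equation}
Thus $L$ is a real symmetric operator in divergence form, with ellipticity constants depending only on $n$ and $\theta$. For such an operator, Moser's weak Harnack inequality \cite[Thm.~8.18]{GT} states the following. If $w\in C^2$ satisfies $w\ge0$ and $Lw\le K$ in $B_{4r}(x_0)$, where $K\geq 0$ is a constant, then
\begin{equation}\label{harnack}
\fint_{B_r(x_0)}w\le C\Big(\inf_{B_r(x_0)}w+Kr^2\Big).
\end{equation}

From now on we fix $x_0\in\overline{B_{3/4}}$ and write $U_r=B_r(x_0)$.

\begin{defn}
For $s>0$ and $\xi\in S$, set
\[
v^s_\xi(x)=\frac1{s^2}\fint_0^{2\pi}\big(u(x+se^{it}\xi)-u(x)\big)\,dt .
\]
\end{defn}

These functions are almost subsolutions, and they are close to $H[\xi]$ in the mean.

\begin{lem}\label{key}
For $0<s\le r\le 1/25$ and $\xi\in S$,

i) $\theta\le v^s_\xi\le\theta^{-1}$ and $Lv^s_\xi\ge-Cs^{\alpha-2}$ in $U_{4r}$;

ii) $\displaystyle\fint_{U_r}\big|v^s_\xi-H[\xi]\big|\le C\big(s/r+s^{\alpha/2}\big)$.
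\end{lem}

\begin{proof}
Green's formula for $\zeta\mapsto u(x+s\zeta\xi)$ on the unit disc reads
\begin{equation}\label{green}
v^s_\xi(x)=\int_0^1\fint_0^{2\pi}H(x+\tau se^{it}\xi)[\xi]\,dt\;4\tau\log\frac1\tau\,d\tau .
\end{equation}
The weight $4\tau\log(1/\tau)$ has integral one, so $\theta\le v^s_\xi\le\theta^{-1}$.

For $\theta I\le N\le\theta^{-1}I$, the second derivative of $\log\det$ at $N$ in a Hermitian direction $X$ is $-\tr(N^{-1}XN^{-1}X)\le-\theta^2|X|^2$. So for $A,A'$ in this range, Taylor's formula gives
\[
\tr\big(A^{-1}(A'-A)\big)\ge\log\det A'-\log\det A+\tfrac12\theta^2|A'-A|^2 .
\]
Take $A=H(x)$ and $A'=H(x+se^{it}\xi)$, multiply by $f(x)$, and average in $t$:
\begin{equation}\label{sub}
s^2Lv^s_\xi(x)\ge c\fint_0^{2\pi}|H(x+se^{it}\xi)-H(x)|^2\,dt-Cs^\alpha .
\end{equation}
This proves i).

Choose $\eta\in C_c^\infty(U_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $U_r$ and $|D^2\eta|\le Cr^{-2}$. By \eqref{parts} and i),
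\[
\int\eta\,Lv^s_\xi=\int v^s_\xi\,L\eta\le Cr^{2n-2}.
\]
Integrating \eqref{sub} against $\eta$ therefore gives
\[
\fint_{U_r}\fint_0^{2\pi}|H(x+se^{it}\xi)-H(x)|^2\,dt\,dx\le C\big(s^2/r^2+s^\alpha\big).
\]
This also holds with $\tau s$ in place of $s$, for $0<\tau<1$. Now ii) follows from \eqref{green} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Fix $0<\rho\le1/100$. We estimate the mean oscillation of $H$ on $U_\rho$. Put
\[
\delta=\rho^{\alpha/5},\qquad s=\delta\rho,\qquad v_\xi=v^s_\xi ,
\]
and let $r$ range over $\rho\le r\le\rho/\delta$. Then $s\le r\le1/25$, and the four errors
\[
s/r,\qquad s^{\alpha/2},\qquad r^\alpha,\qquad r^2s^{\alpha-2}
\]
are all at most $\delta$. For the last one, note that $(r/s)^2\le\delta^{-4}$ and $s^\alpha\le\delta^5$. We shall use that
\begin{equation}\label{lip}
c\,(q-p)\le p^{-n}-q^{-n}\le C(q-p)\qquad\text{for }\theta\le p\le q\le\theta^{-1}.
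\end{equation}
By Lem.~\ref{key} and \eqref{lip}, averaging the equation \eqref{sphere} over $U_r$ gives
\begin{equation}\label{eqn}
\Big|\fint_S\fint_{U_r}v_\xi^{-n}\,dx\,d\xi-\frac1{f(x_0)}\Big|\le C\delta .
\end{equation}

Define
\[
M_\xi(r)=\sup_{U_r}v_\xi,\qquad d(r)=\frac1{f(x_0)}-\fint_S M_\xi(r)^{-n}\,d\xi .
\]
The function $d$ is nondecreasing on $[\rho,4\rho/\delta]$, and $|d|\le C$. By Lem.~\ref{key}\,i), we may apply \eqref{harnack} to $M_\xi(4r)-v_\xi$:
\[
\fint_{U_r}\big(M_\xi(4r)-v_\xi\big)\le C\big(M_\xi(4r)-M_\xi(r)+\delta\big).
\]
By \eqref{lip} this becomes
\[
\fint_{U_r}\big(v_\xi^{-n}-M_\xi(4r)^{-n}\big)\le C\big(M_\xi(r)^{-n}-M_\xi(4r)^{-n}+\delta\big).
\]
Average over $\xi$ and use \eqref{eqn}. We get $d(4r)\le C_1\big(d(4r)-d(r)+\delta\big)$ with a constant $C_1\ge2$. Defining $\mu\in(0,1/2]$ by $4^{-\mu}=1-1/C_1$, we can write this as
\[
d(r)\le4^{-\mu}d(4r)+\delta .
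\]
Apply it with $r=\rho,4\rho,\dots,4^{k-1}\rho$, where $4^{k-1}\le1/\delta<4^k$. The result is
\[
d(\rho)\le C4^{-k\mu}+C_1\delta\le C\delta^\mu .
\]

Now Lem.~\ref{key}\,ii), \eqref{lip} and \eqref{eqn} give
\[
\fint_S\fint_{U_\rho}\big|H[\xi]-M_\xi(\rho)\big|
\le C\delta+C\fint_S\fint_{U_\rho}\big(v_\xi^{-n}-M_\xi(\rho)^{-n}\big)\le C\delta^\mu .
\]
Here $M_\xi(\rho)$ does not depend on $x$, and $A\mapsto\fint_S|A[\xi]|\,d\xi$ is a norm on Hermitian matrices. Hence, with $\gamma=\mu\alpha/5$,
\begin{equation}\label{camp}
\fint_{U_\rho}\fint_{U_\rho}|H(x)-H(x')|\,dx\,dx'\le C\rho^\gamma
\end{equation}
for all $x_0\in\overline{B_{3/4}}$ and $\rho\le1/100$.

We finish by Campanato's telescoping argument. By \eqref{camp}, the means of $H$ over $U_\rho$ and over any ball of radius $\rho/2$ inside $U_\rho$ differ by at most $C\rho^\gamma$. Let $x_1\in\overline{B_{3/4}}$ with $|x_1-x_0|=\rho/2$. Summing over the balls of radii $2^{-j}\rho$, $j\geq 1$, centered at $x_0$ and at $x_1$, we find that $H(x_0)$ and $H(x_1)$ are both within $C\rho^\gamma$ of $\fint_{U_\rho}H$. Since $H$ is bounded, the theorem follows.
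\end{proof}

\section{The Proof of Thm.~\ref{CMA}}

What remains is a standard argument with differences. Since $\norm{f^{1/n}}_{C^\beta}\le2\norm{f^{1/n}}_{C^\alpha}$ on $\overline{B_1}$, we may replace $\alpha$ by $\beta$ and so assume $\beta=\alpha$. Constants may now depend also on $\norm{u}_{L^\infty(B_1)}$.

We use the interior Schauder estimate \cite[Thm.~6.2 and Lem.~6.16]{GT}. Suppose that $w\in C^2(\overline{B_R})$ solves a uniformly elliptic equation $\sum b^{ij}D_{ij}w=\phi$ with $b^{ij},\phi\in C^\gamma(\overline{B_R})$. Then, for $R'<R$,
\begin{equation}\label{schauder}
\norm{w}_{C^{2,\gamma}(\overline{B_{R'}})}\le C\big(\norm{w}_{L^\infty(B_R)}+\norm{\phi}_{C^\gamma(\overline{B_R})}\big),
\end{equation}
where $C$ depends on $n,\gamma,R,R'$, the ellipticity constants and $\norm{b^{ij}}_{C^\gamma}$.

By Thm.~\ref{main}, applying \eqref{schauder} to $\Delta u=4\tr H$ gives $\norm{u}_{C^{2,\gamma}(\overline{B_{2/3}})}\le C$. For $0<|y|\le1/24$, let $w=u(\cdot+y)-u$. In $B_{5/8}$ we have $|w|\le C|y|$ and
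\[
\sum b^{j\bar k}w_{\bar kj}=\phi:=\log f(\cdot+y)-\log f,\qquad
(b^{j\bar k})=\int_0^1\big((1-t)H+tH(\cdot+y)\big)^{-1}dt .
\]
The coefficients are uniformly elliptic and bounded in $C^\gamma$. Moreover,
\[
|\phi|\le C|y|^\alpha,\qquad |\phi(x)-\phi(x')|\le C\min\{|y|,|x-x'|\}^\alpha\le C|y|^{\alpha-\gamma}|x-x'|^\gamma .
\]
So \eqref{schauder} gives $\norm{D^2w}_{C^\gamma(\overline{B_{3/5}})}\le C|y|^{\alpha-\gamma}$.

Fix $x\in\overline{B_{1/2}}$ and put $m(y)=D^2u(x+y)-D^2u(x)$. Since
\[
m(2y)-2m(y)=D^2w(x+y)-D^2w(x),
\]
we have $|m(y)|\le\frac12|m(2y)|+C|y|^\alpha$. Iterate this $k$ times, where $1/24<2^k|y|\le1/12$, and use the bound for $D^2u$ on $B_{2/3}$:
\[
|m(y)|\le C2^{-k}+C|y|^\alpha\sum_{j\ge0}2^{-j(1-\alpha)}\le C|y|^\alpha .
\]
Hence $\norm{u}_{C^{2,\alpha}(\overline{B_{1/2}})}\le C$. \qed

\begin{rem}
We did not need the concave extension of \cite[Thm.~1.2]{W}, but it can be read off from Gaveau's formula for the determinant \cite{G}. For a real symmetric $2n\times2n$ matrix $M$, let $M^{\C}$ be the complex Hessian of $\frac12x^tMx$, and set
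\[
\widetilde F(M)=\min\big\{\tfrac1n\tr(NM^{\C}):\ N=N^*,\ \det N=1,\ \theta^2I\le N\le\theta^{-2}I\big\}.
\]
This is a minimum of linear functions, hence concave. It is uniformly elliptic because $P\ge0$ implies $P^{\C}\ge0$ and $\tr P^{\C}=\frac14\tr P$. The arithmetic-geometric mean inequality gives $\widetilde F(D^2u)=f^{1/n}$, the minimum being attained at $N=f^{1/n}H^{-1}$.
\end{rem}

\end{document}
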